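# The quantum XOR gate in competing Ohmic baths: an exact weak-damping law in friction and temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

A driven quantum register coupled to several Ohmic oscillator baths is investigated. The coupling operators need not commute, so bit-flip and phase errors may act together. For weak friction $\alpha$, we determine the whole gate to all orders in $s=\alpha\ln(\omega_c\tau)$ and $\theta=\pi\alpha T\tau$, with proved error bounds. Here $\omega_c$ is the bath cutoff, $T$ the temperature and $\tau$ the gate time. The gate factorizes into an entrance channel, a renormalized evolution and an exit channel, all fixed by one nonlinear flow equation. For the XOR gate we obtain the low-temperature fidelity, purity, quantum degree and entanglement capability in closed form, together with the optimal process fidelity. Temperature is negligible for $\pi T\tau\ll\ln(\omega_c\tau)$ and enters at leading order beyond that range.

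PACS: 03.67.Lx, 03.65.Yz, 05.10.Cc

## I. Introduction

The quantum XOR (controlled NOT) gate, $U_{\rm XOR}|i,j\rangle=|i,i\oplus j\rangle$, is the standard entangling element of a quantum computer. In a solid, the qubits remain coupled to an Ohmic environment while the gate is executed. One therefore needs to know how friction and temperature limit its quality.

Thorwart and Hänggi [1] studied this question with a numerical path integral. They used one pulse sequence and one bath at a time, causing either bit flips or phase errors. They found that the four gate quantifiers of Ref. [2] respond weakly to temperature and strongly to friction. Later work extended the comparison with Bloch–Redfield theory [3] and with numerically exact methods [4].

The analytical difficulty is that every frequency octave between $1/\tau$ and $\omega_c$ contributes equally, so perturbation theory produces powers of $\alpha\ln(\omega_c\tau)$. For commuting couplings these can be summed by displacing the oscillators [5]. For noncommuting couplings that method fails. Castro Neto, Novais and co-workers [6] argued by perturbative renormalization that two such baths weaken each other, an effect called quantum frustration. Its real-time consequences have been studied with approximate transformations [7]. The idea that decoherence is a Markov process in the logarithm of a scale appears in particle physics [8]. These renormalization arguments come without error bounds.

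Rigorous weak-coupling theory keeps the cutoff fixed [9], or gives bounds through the modulus of the bath correlation, whose integral grows like $\alpha\omega_c$ [10]. Recent constructions without a cutoff require either couplings less singular than Ohmic or a single normal coupling matrix [11].

In this work we prove that the exact gate $\Lambda$ satisfies
$$\Lambda=\mathcal Z_s^*\,\mathcal E_{s,\theta}\,\mathcal Z_s+o(1),\qquad \alpha\to0,\tag{1}$$
uniformly for bounded $s$ and $\theta$, and thus for cutoffs exponentially large in $1/\alpha$. The channel $\mathcal Z_s$ solves a flow equation, and $\mathcal E_{s,\theta}$ is a Lindblad evolution with renormalized pulses and couplings. For spin couplings the flow reduces to the one-loop equations of Ref. [6]. To our knowledge, neither Eq. (1) nor a proof that this flow governs the real-time dynamics has been given before.

Section II introduces the model and Sec. III the technique. Section IV recalls the gate quantifiers. The theorem and its application to the XOR gate follow in Sec. V, and Sec. VI concludes.

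## II. A generic model for the gate

### A. The coherent operation

We set $\hbar=k_B=1$. The register has Hilbert space $\mathbb C^d$ and a Hamiltonian $H_S(t)$, $0\le t\le\tau$, of bounded variation. The rectangular pulses of Ref. [1] are allowed. We measure a pulse sequence by
$$I=\int_0^\tau\|H_S\|\,dt,\qquad \kappa=1+\tau\big(\sup_t\|H_S\|+\operatorname{Var}H_S\big),\tag{2}$$
where $\operatorname{Var}$ denotes total variation.

### B. Coupling to the baths

There are $m$ independent baths, coupled through arbitrary Hermitian matrices $A_j$ with $\|A_j\|\le1$:
$$H(t)=H_S(t)+M+H_B+\sum_{j=1}^mA_j\phi_j(g).\tag{3}$$
Here $H_B=\sum_j\int_0^\infty\omega\,a_j^\dagger(\omega)a_j(\omega)\,d\omega$. For real $h$ we write $a_j(h)=\int h(\omega)a_j(\omega)\,d\omega$ and $\phi_j(h)=a_j(h)+a_j^\dagger(h)$. The spectrum is Ohmic,
$$g(\omega)^2=\alpha\,\omega\,e^{-\omega/\omega_c},\tag{4}$$
with $\alpha=\gamma/2\pi$ in the notation of Ref. [1]. The Hermitian matrix $M$ compensates the static level shifts caused by the baths. It can be omitted when each qubit has its own baths.

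Initially the baths are at temperature $T$ and uncorrelated with the register. The gate $\Lambda$ maps the initial register state to its reduced state at time $\tau$. The scaling variables are
$$s=\alpha\ln(\omega_c\tau),\qquad\theta=\pi\alpha T\tau.\tag{5}$$

## III. Technique: dressing the register scale by scale

In this section $T=0$, $\tau=1$, $L=\ln\omega_c$ and $0\le s=\alpha L\le s_0$. Constants $C$ and $O(\cdot)$ depend only on $d,m,s_0$, and $\alpha$ is small in terms of these. We may take $H_S$ smooth, since $\Lambda$ is continuous in the $L^1$ norm of $H_S$. All Hamiltonians are self-adjoint on the domain of $H_B$, and commutator identities are read weakly on that domain.

### A. The flow equation

Define linear maps $\mathcal Z_s$ on $d\times d$ matrices by $\mathcal Z_0=\mathrm{id}$ and
$$\partial_s\mathcal Z_s=\mathcal L_s\mathcal Z_s,\qquad \mathcal L_s(D)=-\tfrac12\sum_j[A_j(s),[A_j(s),D]],\qquad A_j(s)=\mathcal Z_s(A_j).\tag{6}$$
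Since $\mathcal L_s$ is a Lindblad generator with Hermitian jump operators, $\mathcal Z_s$ and its Hilbert–Schmidt adjoint $\mathcal Z_s^*$ are unital channels. Hence $\|A_j(s)\|\le1$, the solution is global, and $\|\mathcal Z_s^{-1}\|\le e^{2ms}$.

### B. The dressed register

Fix a smooth nondecreasing function $\eta$, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. For $0\le\ell\le L$ put $\mu=\omega_ce^{-\ell}$ and
$$g_\ell(\omega)=\eta(1+\ell)\,\eta(\omega/\mu)\,g(\omega),\qquad H_\ell=H_B+\sum_jA_j\phi_j(g_\ell)+M_\ell.\tag{7}$$
A dot denotes $\partial_\ell$, and $\dot g=\partial_\ell g_\ell$. For $\ell\ge1$, $\dot g$ is supported in $[\mu,2\mu]$. For $\ell\le1$ it is supported in $[\mu,\infty)$, with $\mu\ge\omega_c/e$. Thus, for integers $k$ and $n\ge0$,
$$\int\omega^k|\partial_\omega^n(g\dot g)|\,d\omega\le C_{k,n}\,\alpha\mu^{2+k-n}.\tag{8}$$
Because $\int2\eta\eta'=\int\eta'=1$,
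$$p:=\int\frac{g_\ell\dot g}{\omega^2}d\omega=\frac\alpha2+O(\alpha e^{-\ell}),\qquad q:=\int\frac{g\dot g}{\omega^2}d\omega=\alpha+O(\alpha e^{-\ell}).\tag{9}$$

Let $\mathcal H_\mu$ be the subspace with no boson below frequency $\mu$, and let $P$ project onto the $d$ lowest levels of $H_\ell$ in $\mathcal H_1$. Starting from $M_0=0$ and $V_0v=v\otimes|\mathrm{vac}\rangle$, we define $M_\ell$ and $V=V_\ell$ by
$$P\dot H_\ell P=0,\qquad\dot V=\dot PV.\tag{10}$$
For a register matrix $D$ write
$$\hat D=\hat{\mathcal Z}_\ell(D)=V^\dagger DV,\qquad\xi_D=P^\perp DV,\qquad\zeta_D=H_\ell^{-1}\xi_D,$$
with the abbreviations $\xi_j,\zeta_j$ for $D=A_j$.

The first equation in (10) reads $\hat{\mathcal Z}_\ell(\dot M)=-\sum_jV^\dagger A_j\phi_j(\dot g)V$. While the $d$ levels are isolated and $\hat{\mathcal Z}_\ell$ is invertible, $P$ is smooth in $(\ell,M)$, and (10) has a unique local solution. The second equation is Kato's parallel transport [12], so $V$ is an isometry onto the range of $P$ with $V^\dagger\dot V=0$. It follows that $V^\dagger H_\ell V$ is constant. Hence $H_\ell V=0$ and $H_\ell\ge0$.

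Call $[0,\ell_*]$ *regular* if the solution exists there and $\|\hat{\mathcal Z}_\ell^{-1}\|\le2e^{2ms_0}$. We work on a regular interval and show in Sec. III C that $[0,L]$ is one.

Commuting $a_j(\omega)$ through $H_\ell$ gives the pull-through formula
$$a_j(\omega)V=-g_\ell(H_\ell+\omega)^{-1}A_jV=-g_\ell\Big[\frac{V\hat A_j}{\omega}+(H_\ell+\omega)^{-1}\xi_j\Big].\tag{11}$$
So $\|a_j(\omega)V\|\le g_\ell/\omega$, the range of $V$ lies in $\mathcal H_\mu$, and
$$\|V^\dagger A_j\phi_j(h)V\|\le2\int\frac{|h|g}{\omega}d\omega,\qquad\|\dot M\|\le C\alpha\mu.\tag{12}$$

The next lemma uses an induction over infrared cutoffs in the manner of Pizzo [13].

**Lemma 1.** (a) Let $|h|\le Cg$, and if $\ell>3$ let $h$ vanish above $16\mu$. Then $\|\phi_j(h)\psi\|\le C\sqrt{\alpha\mu}\,\|(H_\ell+\mu)^{1/2}\psi\|$.

(b) On $\mathcal H_\mu$ one has $H_\ell\ge\frac\mu2P^\perp$.

(c) $\|H_\ell^{-1/2}\xi_D\|\le C\sqrt{\alpha/\mu}\,\|D\|$, and hence $\|\zeta_D\|\le C\sqrt\alpha\,\|D\|/\mu$.

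*Proof.* (a) Call a mode low if $\omega\le16\mu$. For $\ell\le3$ call every mode low. Over the low modes, $\int g^2/\omega\le C\alpha\mu$ and $\int g^2\le C\alpha\mu^2$.

Write $H_\ell=H^>+H_B^<+\Phi^<$, where the last two terms are the energy and the coupling of the low modes. Testing $H_\ell\ge0$ in their vacuum gives $H^>\ge0$. Completing squares gives $\frac12H_B^<+\Phi^<\ge-C\alpha\mu$. Thus $H_B^<\le2H_\ell+C\alpha\mu$. The claim follows from
$$\|a_j(h)\psi\|\le\|h/\sqrt\omega\|\,\|(H_B^<)^{1/2}\psi\|,\qquad\|a_j^\dagger(h)\psi\|^2=\|a_j(h)\psi\|^2+\|h\|^2\|\psi\|^2.$$

(b) We pass from $\ell'=\max(\ell-2,0)$ to $\ell$, marking objects at $\ell'$ by a prime. On $\mathcal H_\mu$ we have $H_{\ell'}\ge\mu P'^\perp$. This is clear for $\ell'=0$. Otherwise the inductive gap is $\mu'/2>\mu$, and each boson in $[\mu,\mu')$ is uncoupled and costs at least $\mu$.

By (a) and (12), $W=H_\ell-H_{\ell'}$ satisfies $\pm W\le\varepsilon(H_\ell+\mu)$ and $\|WV\|\le\varepsilon\mu$, with $\varepsilon=C\sqrt\alpha$. The $(d+1)$-th min–max value of $H_\ell$ on $\mathcal H_\mu$ is therefore at least $\mu(1-\varepsilon)/(1+\varepsilon)\ge\mu/2$.

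(c) From $H_{\ell'}V=-WV$ we get $\|P'^\perp P\|\le\varepsilon$. The ranks agree, so $\|P-P'\|\le\varepsilon$. Let $\chi_\ell$ be the supremum of $\|H_\ell^{-1/2}\xi_D\|$ over $\|D\|\le1$.

Take $\psi\in P^\perp\mathcal H_\mu$ with $\langle\psi,H_\ell\psi\rangle\le1$. Then $\|\psi\|^2\le2/\mu$ and $\langle\psi,H_{\ell'}\psi\rangle\le2$. For $\|D\|\le1$,
$$\|\psi^\dagger P^\perp DP\|\le\|\psi^\dagger P'^\perp DP'\|+2\varepsilon\|\psi\|\le\sqrt2\,\chi_{\ell'}+C\sqrt{\alpha/\mu}.$$
Since $\chi_0=0$, this settles $\ell\le2$. For larger $\ell$ it gives
$$\sqrt\mu\,\chi_\ell\le(\sqrt2/e)\sqrt{\mu'}\,\chi_{\ell'}+C\sqrt\alpha.$$
As $\sqrt2/e<1$, iteration proves (c). ∎

### C. Change of scale

Put $F_j(\omega)=\dot g(\omega)(H_\ell+\omega)^{-1}A_jV$. By Lemma 1(c),
$$F_j=\dot g\,\big[V\hat A_j/\omega+O(\sqrt\alpha/\mu)\big],\qquad a_j(\omega)V=-g_\ell\big[V\hat A_j/\omega+O(\sqrt\alpha/\mu)\big].\tag{13}$$

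**Lemma 2.** Let $X$ be a Hermitian operator with $\|X\|\le1$ that preserves the domain of $H_B$. With $Y=V^\dagger XV$,
$$V^\dagger X\dot V=p\sum_j(\hat A_jY\hat A_j-Y\hat A_j^2)-K+O(\alpha^{3/2}),\qquad K=\sum_j\int V^\dagger[X,a_j^\dagger(\omega)]F_j(\omega)\,d\omega.$$

*Proof.* Let $S=\sum_j\int a_j^\dagger(\omega)F_j\,d\omega$ and $G_j=\int g_\ell F_j\,d\omega$. The commutation relations and (11) give
$$H_\ell S=\sum_j\big[a_j^\dagger(\dot g)A_jV+A_jG_j\big],\qquad a_j(\dot g)V=-G_j.$$
Therefore $\dot H_\ell V=H_\ell S-2\sum_jA_jG_j+\dot MV$.

Differentiating $H_\ell V=0$ gives $\dot V=-R\dot H_\ell V$, where $R=H_\ell^{-1}P^\perp$ has norm at most $2/\mu$ on $\mathcal H_\mu$. By (8) and (13), $G_j$ is a scalar of size $O(\alpha\mu)$ times $V\hat A_j$, plus $O(\alpha^{3/2}\mu)$. Since $RDV=\zeta_D$, both $RA_jG_j$ and $R\dot MV$ are $O(\alpha^{3/2})$. Hence
$$V^\dagger X\dot V=-V^\dagger XS+YV^\dagger S+O(\alpha^{3/2}).$$
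Moving $a_j^\dagger$ to the left and using (13) gives
$$V^\dagger XS=-p\sum_j\hat A_jY\hat A_j+K+O(\alpha^{3/2}).$$
The case $X=1$ evaluates $V^\dagger S$, and the lemma follows. ∎

Let $\hat{\mathcal L}$ be the generator in (6) built from the $\hat A_j$. For a register observable $X=D$ we have $K=0$. Adding the adjoint in Lemma 2 and using (9),
$$\partial_\ell\hat{\mathcal Z}_\ell=\alpha\hat{\mathcal L}\hat{\mathcal Z}_\ell+O(\alpha^{3/2}+\alpha e^{-\ell}).$$
The right side of (6) is Lipschitz on contractions, so Gronwall's inequality yields
$$\|\hat{\mathcal Z}_\ell-\mathcal Z_{\alpha\ell}\|\le C(\alpha+s\sqrt\alpha).\tag{14}$$
For small $\alpha$ this implies $\|\hat{\mathcal Z}_\ell^{-1}\|\le\frac32e^{2ms_0}$. Together with (12) and the gap in Lemma 1(b), it shows that the solution cannot cease to be regular before $L$. **We now set $M=M_L$ in Eq. (3).**

Let $U(t)$ be the propagator of (3). Take $X=U(1)^\dagger DU(1)$, with $D$ Hermitian and $\|D\|\le1$, and put $Y_\ell=V_\ell^\dagger XV_\ell$. Then $Y_0=\Lambda^*(D)$. The central step is that $Y_\ell$ obeys the same flow with the opposite sign.

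**Lemma 3.** With $\delta=\sqrt\alpha+\kappa/\mu$,
$$\dot Y=-\alpha\hat{\mathcal L}(Y)+O\big(\alpha\min(1,\delta)+\alpha e^{-\ell}\big).$$

*Proof.* Write $\tilde A_j(t)=U(t)^\dagger A_jU(t)$. The Heisenberg equation gives
$$U(1)^\dagger a_j^\dagger(\omega)U(1)=e^{i\omega}\Big[a_j^\dagger(\omega)+ig\int_0^1e^{-i\omega t}\tilde A_j(t)\,dt\Big].$$
The left side commutes with $X$. Therefore
$$K=-i\sum_j\int_0^1dt\;V^\dagger[X,\tilde A_j(t)]\int g\,e^{-i\omega t}F_j\,d\omega.$$

Split $F_j=\dot gV\hat A_j/\omega+\dot g(H_\ell+\omega)^{-1}\xi_j$. We have $\|(H_\ell+\omega)^{-n-1}\xi_j\|\le\omega^{-n}\|\zeta_j\|$. By (8) and two integrations by parts, the frequency integral of the second part is at most $C\alpha^{3/2}\mu(1+\mu t)^{-2}$. Thus
$$K=-i\sum_j\int_0^1k(t)\,V^\dagger[X,\tilde A_j(t)]V\hat A_j\,dt+O(\alpha^{3/2}),\qquad k(t)=\int\frac{g\dot g}{\omega}e^{-i\omega t}d\omega.\tag{15}$$
Again by (8), $|k|+|\partial_tk|/\mu\le C\alpha\mu(1+\mu t)^{-4}$. In particular $K=O(\alpha)$. Also $\int_0^\infty k\,dt=-iq$, so $\int_0^1k\,dt=-iq+O(\alpha\delta)$.

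Now put $W(t)=H(t)-H_\ell$. Lemma 1(a) and (12) give
$$\|W(t)\psi\|\le C\delta\sqrt\mu\,\|(H_\ell+\mu)^{1/2}\psi\|.$$
Since $H_\ell V=0$, Duhamel's formula yields $\|U(t)V-V\|\le C\delta\mu t$. Consequently
$$\tilde A_j(t)V=V\hat A_j+U(t)^\dagger\xi_j+O(\delta\mu t).$$
The vector $\xi_j$ need not be small, but it oscillates rapidly. For any register matrix $D$,
$$U^\dagger\xi_D=-i(\partial_tU^\dagger)\zeta_D-U^\dagger W\zeta_D,\qquad\|W\zeta_D\|\le C\delta\sqrt\alpha\,\|D\|,\tag{16}$$
by Lemma 1(c). Integration by parts then gives $\int_0^1kU^\dagger\xi_j\,dt=O(\alpha\delta)$, and the same holds with $\bar k$.

We may therefore replace $V^\dagger[X,\tilde A_j(t)]V$ by $[Y,\hat A_j]$ in (15), at a cost $O(\alpha\delta)$. Combined with $K=O(\alpha)$, this gives
$$K=q\sum_j(\hat A_jY\hat A_j-Y\hat A_j^2)+O\big(\alpha\min(1,\delta)\big).$$
By Lemma 2, $\dot Y=2(p-q)\hat{\mathcal L}(Y)$ up to the same error. Equation (9) completes the proof. ∎

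### D. The last scale

At $\ell=L$ we have $\mu=1$ and $H(t)=H_L+\Phi+H_S(t)$, where $\Phi=\sum_jA_j\phi_j(g-g_L)$. Lemma 1(a) and (12) give $\|\Phi V\|\le C\sqrt\alpha$ and $\|V^\dagger\Phi V\|\le C\alpha$. Let $\hat u(t)$ be the propagator of $\hat H_S(t)$. Constants $C_\kappa$ may also depend on an upper bound for $\kappa$.

**Lemma 4.** $\ \|Y_L-\hat u(1)^\dagger\hat D\,\hat u(1)\|\le\min\{C_\kappa\alpha,\ C\sqrt\alpha\,(1+I)(1+\ln\kappa)\}$.

*Proof of the first bound.* For a unit vector $v_0$ write $\psi=U(t)Vv_0=Vv+\psi_\perp$, with $P\psi_\perp=0$. Put
$$n=\|\psi_\perp\|^2,\qquad E=\langle\psi,H_L\psi\rangle,\qquad N=\alpha+n+E.$$
Lemma 1(c) gives $\|V^\dagger D\psi_\perp\|\le C\|D\|\sqrt{\alpha E}$, so
$$|\langle\psi,D\psi\rangle-\langle v,\hat Dv\rangle|\le C\|D\|(\sqrt{\alpha E}+n).\tag{17}$$
The projected Schrödinger equation is $i\partial_tv=\hat H_Sv+r$, with
$$r=V^\dagger H_S\psi_\perp+V^\dagger\Phi Vv+V^\dagger\Phi\psi_\perp,\qquad\|r\|\le C_\kappa N.$$
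As $n=1-\|v\|^2$, we get $|\partial_tn|\le C_\kappa N$.

Let $\tilde E=\langle\psi,H(t)\psi\rangle-\langle v,\hat H_Sv\rangle$. Applying (17) to $\partial_tH_S$ gives
$$|\partial_t\tilde E|\le C_\kappa(1+\|\partial_tH_S\|)N.$$
By Lemma 1(a), $|\langle\psi,\Phi\psi\rangle|\le C\big(\alpha+\sqrt{\alpha n}+\sqrt{\alpha n(E+n)}\big)$. With (17) this implies $|\tilde E-E|\le E/2+C_\kappa(\alpha+n)$. Initially $n=E=0$, so
$$N(t)\le C_\kappa\alpha+C_\kappa\int_0^t(1+\|\partial_{t'}H_S\|)N\,dt'.$$
Gronwall's inequality gives $N\le C_\kappa\alpha$. Then $\|v(1)-\hat u(1)v_0\|\le C_\kappa\alpha$, and (17) proves the bound.

*Proof of the second bound.* We have
$$\partial_t(U^\dagger V\hat u)=iU^\dagger(\Phi V+\xi_{H_S})\hat u.$$
Let $\ell_1=\max(0,L-\ln\kappa)$. Since $\|\dot V\|\le(2/\mu)\|\dot H_\ell V\|\le C\sqrt\alpha$, replacing $\xi_{H_S}$ by its value at $\ell_1$ changes the time integral by at most $C\sqrt\alpha\,I\ln\kappa$.

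If $\ell_1=0$, that value is zero. Otherwise use (16) at $\ell_1$, where $\mu=\kappa$ and $\delta\le2$, and integrate by parts. The boundary terms and the term with $\partial_tH_S$ are $O(\sqrt\alpha)$. The terms with $\partial_t\hat u$ and $W$ are $O(\sqrt\alpha\,I)$. Hence $\|U(1)V-V\hat u(1)\|\le C\sqrt\alpha(1+I)(1+\ln\kappa)$. ∎

## IV. Gate quantifiers

As in Refs. [1,2], the inputs are the 16 product states formed from $|0\rangle$, $|1\rangle$, $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$ and $(|0\rangle+i|1\rangle)/\sqrt2$. The four quantifiers are:

- the fidelity $\mathcal F$, the mean overlap with the ideal outputs;
- the purity $\mathcal P$, the mean of $\operatorname{tr}\rho_{\rm out}^2$;
- the quantum degree $\mathcal Q$, the largest overlap of an output with one of the four Bell states;
- the entanglement capability $\mathcal C$, the smallest eigenvalue of a partially transposed output.

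We also use the process fidelity $\mathcal F_{\rm pro}=\frac1{64}\sum_\Sigma\operatorname{tr}[\Sigma'\Lambda(\Sigma)]$. The sum runs over the 16 Pauli products, and $\Sigma'=U_{\rm XOR}\Sigma U_{\rm XOR}^\dagger$. All five quantities are Lipschitz functions of $\Lambda$, so they inherit the error bounds below.

## V. Results

### A. The limiting gate

Let $\mathcal E_{s,\theta}$ be the solution map over $[0,\tau]$ of
$$\partial_t\rho=-i[\mathcal Z_s(H_S(t)),\rho]+\frac{2\theta}{\tau}\mathcal L_s(\rho).\tag{18}$$

**Theorem.** Fix $d,m,s_0,\kappa_0$. There are $\alpha_0,C>0$ with the following property. For $0<\alpha\le\alpha_0$ and $0\le s\le s_0$ there is a Hermitian $M$, independent of $T$ and $H_S$, such that the statements below hold for every pulse sequence with $\kappa\le\kappa_0$.

(i) At every temperature,
$$\|\Lambda-\mathcal Z_s^*\mathcal E_{s,0}\mathcal Z_s\|_\diamond\le C(\alpha+s\sqrt\alpha)+4m\alpha\ln\frac{\sinh\pi T\tau}{\pi T\tau}.\tag{19}$$

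(ii) If $T\le\omega_c$ and $\theta\le s_0$, then
$$\|\Lambda-\mathcal Z_s^*\mathcal E_{s,\theta}\mathcal Z_s\|_\diamond\le C\alpha^{1/3}\ln(1/\alpha).\tag{20}$$

(iii) If each $A_j$ is a multiple of a single-qubit Pauli matrix, one may take $M=0$. If the $A_j$ commute, one may take the usual counterterm $M=\alpha\omega_c\sum_jA_j^2$.

*Proof.* Set $\tau=1$.

*Step 1: zero temperature.* Since $\partial_s\mathcal Z_s^*=\mathcal Z_s^*\mathcal L_s$, Lemma 3 and (14) bound $\partial_\ell[\mathcal Z^*_{\alpha\ell}(Y_\ell)]$. Integrating, with $\int_0^L\min(1,\kappa/\mu)\,d\ell\le1+\ln\kappa$, gives
$$Y_0=\mathcal Z_s^*(Y_L)+O\big(\alpha(1+\ln\kappa)+s\sqrt\alpha\big).$$
Insert Lemma 4 and replace $\hat{\mathcal Z}_L$ by $\mathcal Z_s$. By (14), this costs $C(1+I)(\alpha+s\sqrt\alpha)$. Taking adjoints, we find for pulses of any size
$$\|\Lambda_{T=0}-\mathcal Z_s^*\mathcal E_{s,0}\mathcal Z_s\|_\diamond\le\min\{C_\kappa(\alpha+s\sqrt\alpha),\ C\sqrt\alpha(1+I)(1+\ln\kappa)\}.\tag{21}$$

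*Step 2: proof of (i).* The thermal bath correlation exceeds the vacuum one by
$$c(t)=\alpha T\int_{-\infty}^\infty\varphi(\omega)e^{i\omega t}d\omega,\qquad\varphi(\omega)=\frac{\omega/2T}{\sinh(\omega/2T)}\,e^{-|\omega|/2T-|\omega|/\omega_c}.$$
Let $\Psi[f]$ be the zero-temperature gate with control $H_S+\sum_jf_j(t)A_j$. By Wick's theorem, $\Lambda=\mathbb E\Psi[f]$, where the $f_j$ are independent centered Gaussian processes with covariance $c$.

The $k$-th functional derivative of $\Psi$ consists of $k$ commutators between unitary evolutions, so its norm is at most $2^k$. Interpolating the covariance from 0 to $c$ gives
$$\|\Lambda-\Lambda_{T=0}\|_\diamond\le2m\int_0^1\!\!\int_0^1|c(t-t')|\,dt\,dt',$$
a bound of the type introduced in Ref. [14]. Both factors of $\varphi$ have positive Fourier transforms, so $c\ge0$. The double integral is therefore at most
$$4\alpha\int_0^\infty\frac{(1-\cos\omega)\,d\omega}{\omega(e^{\omega/T}-1)}=2\alpha\sum_{n\ge1}\ln\Big(1+\frac{T^2}{n^2}\Big)=2\alpha\ln\frac{\sinh\pi T}{\pi T}.$$
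With (21), this proves (i).

*Step 3: proof of (ii).* The Gaussian noise can have area of order $\alpha^{-1/2}$, which is too large for (21). We replace it by sparse pulses, using Lindeberg's method.

Let $w(t)=\frac1{2\pi}\int\sqrt\varphi\,e^{i\omega t}d\omega$, so that $c=2\theta\,w*w$. For $0<T\le\omega_c$, two integrations by parts on each half-line give
$$\frac{|w|}T+\frac{|\partial_tw|}{T^2}+\frac{|c|}{\alpha T^2}\le\frac C{(1+T|t|)^2}.\tag{22}$$
Put $w_u=w(\cdot-u)$. Independently for each $j$, let $f_j^\epsilon=\epsilon\sum_n\pm w_{u_n}$, with independent fair signs and Poisson times $u_n$ of rate $\nu=2\theta/\epsilon^2$. This process also has covariance $c$.

Interpolate by adding Gaussian noise of covariance $(1-\lambda)c$ to pulses of rate $\lambda\nu$. The $\lambda$-derivative of $\mathbb E\Psi$ is
$$\nu\sum_j\int du\;\mathbb E\Big[\frac{\Psi[f+\epsilon w_u]+\Psi[f-\epsilon w_u]}2-\Psi[f]-\frac{\epsilon^2}2\Psi''[f](w_u,w_u)\Big],$$
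where the shifts act on component $j$. By Taylor's formula its norm is at most
$$C\nu\epsilon^4\int\|w_u\|^4_{L^1[0,1]}\,du\le C\epsilon^2.$$

For the control $H_S+\sum_jf_j^\epsilon A_j$, the mean and variance of Poisson sums, with (22) and $T\le C/\alpha$, give $\mathbb EI^2\le C/\epsilon^2$ and $\mathbb E\kappa\le C/(\epsilon\alpha)$. Apply the second bound in (21) to each realization. By Cauchy–Schwarz and the concavity of $(1+\ln\kappa)^2$ for $\kappa\ge1$, the mean error is at most $C\sqrt\alpha\,\epsilon^{-1}\ln(1/\epsilon\alpha)$.

In the renormalized evolution we return to Gaussian noise, at a further cost $C\epsilon^2$. Choosing $\epsilon=\alpha^{1/6}$ gives
$$\Lambda=\mathcal Z_s^*\,\mathbb E\,\mathcal U(1,0)\,\mathcal Z_s+O\big(\alpha^{1/3}\ln(1/\alpha)\big),$$
where $\mathcal U$ is the unitary channel generated by $\mathcal Z_s(H_S)+\sum_jf_jA_j(s)$.

Write $\mathrm{ad}_j=[A_j(s),\cdot\,]$. By Gaussian integration by parts, the noise contribution to $\partial_t\mathbb E\,\mathcal U(t,0)$ is
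$$-\sum_j\int_0^tc(t-t')\,\mathbb E\big[\mathrm{ad}_j\,\mathcal U(t,t')\,\mathrm{ad}_j\,\mathcal U(t',0)\big]dt'.$$
Equation (22) and $\varphi(0)=1$ give
$$\mathbb E\|\mathcal U(t,t')-\mathrm{id}\|_\diamond\le C(1+\sqrt\alpha\,T)(t-t'),\qquad\int_0^tc=\theta+O\Big(\frac{\alpha T}{1+Tt}\Big).$$
The noise contribution thus equals $2\theta\mathcal L_s\mathbb E\,\mathcal U(t,0)$, up to a remainder whose time integral is at most
$$C\alpha(1+\sqrt\alpha\,T)\ln(1+T)\le C\sqrt\alpha\ln(1/\alpha).$$
Duhamel's formula proves (ii).

*Step 4: proof of (iii).* For Pauli couplings, conjugation by any Pauli product only changes the signs of some $A_j$. Bath parity operators undo these signs. By uniqueness in (10), $M_\ell$ commutes with every Pauli product. It is therefore a scalar and can be dropped.

For commuting couplings, take $M_\ell=\|g_\ell/\sqrt\omega\|^2\sum_jA_j^2$. A displacement of the oscillators maps $H_\ell$ to $H_B$, so this choice solves (10). At $\ell=L$ it differs from $\alpha\omega_c\sum_jA_j^2$ by $O(\alpha)$, which changes $\Lambda$ by $O(\alpha)$. ∎

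### B. Quality of the XOR operation

All formulas below refer to the limiting gate and hold for $\Lambda$ within the errors of the theorem.

#### 1. Dependence on temperature

For small $s$, the vacuum causes an error of order $\alpha\ln(\omega_c\tau)$. By (19), temperature adds at most $4m\alpha\min\{(\pi T\tau)^2/6,\ \pi T\tau\}$. Weak temperature dependence, as observed in Ref. [1], thus holds for all pulses and couplings covered by the theorem when $\pi T\tau\ll\ln(\omega_c\tau)$.

Beyond this range temperature matters at leading order, and (20) describes how. The thermal rates contain the running couplings $A_j(s)$ in place of the bare ones.

#### 2. Dependence on friction

Let $H_{\rm XOR}(t)$ generate $U_{\rm XOR}$ in the isolated register, and apply the calibrated pulses $H_S=\mathcal Z_s^{-1}(H_{\rm XOR})$. At $\theta=0$, the middle factor in (1) is then the ideal gate.

*Common baths.* Let $J_k=(\sigma_1^k+\sigma_2^k)/2$. For the phase coupling $A=J_z$ of Ref. [1], with the counterterm of (iii), $\mathcal Z_s=\exp(-\frac s2\mathrm{ad}_{J_z}^2)$. The basis states $00,01,10,11$ have $J_z=1,0,0,-1$ before the gate and $1,0,-1,0$ after it. Each matrix element is damped once with each list. Averaging over the inputs gives
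$$\mathcal F(s)=\tfrac1{16}\big(9+2e^{-s/2}+3e^{-s}+2e^{-5s/2}\big),\qquad\mathcal P(s)=\mathcal F(2s).$$
If both common baths of Ref. [1] act at once with equal friction, (6) is solved by
$$\mathcal Z_s=\exp\big[-\tfrac12\ln(1+s)\,(\mathrm{ad}_{J_x}^2+\mathrm{ad}_{J_z}^2)\big].$$

*Separate baths.* Let each qubit have its own couplings $\sqrt{\lambda_x}\,\sigma^x/2$ and $\sqrt{\lambda_z}\,\sigma^z/2$, with $0\le\lambda_{x,z}\le1$. No counterterm is needed. On each qubit, $\mathcal Z_s$ multiplies $\sigma^x,\sigma^y,\sigma^z$ by $x,xz,z$, where
$$\partial_sx=-\tfrac12\lambda_zz^2x,\qquad\partial_sz=-\tfrac12\lambda_xx^2z.$$
These are the equations of Ref. [6]. With $\Delta=\lambda_x-\lambda_z$, their solution is
$$x^2=\frac{\Delta}{\lambda_x-\lambda_ze^{-\Delta s}},\qquad z^2=x^2e^{-\Delta s}.\tag{23}$$
For $\lambda_x=\lambda_z=1$ it becomes $x^2=z^2=1/(1+s)$.

The gate maps $\Sigma$ to $w_\Sigma\Sigma'$, where $w_\Sigma$ is the product of the damping factors of $\Sigma$ and $\Sigma'$. Let $n_\Sigma$ be the sum of $\langle\Sigma\rangle^2$ over the 16 inputs. With the control qubit written first:

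| $\Sigma$ | $w_\Sigma$ | total $n_\Sigma$ |
|---|---|---|
| II | $1$ | 16 |
| IX | $x^2$ | 4 |
| ZI | $z^2$ | 8 |
| ZX | $x^2z^2$ | 2 |
| XI, XX | $x^3$ | 5 |
| IZ, ZZ | $z^3$ | 12 |
| YI, YX | $x^3z^2$ | 5 |
| IY, ZY | $x^2z^3$ | 6 |
| XY, YZ, XZ, YY | $x^3z^3$ | 6 |

Since $\mathcal F=\frac1{64}\sum n_\Sigma w_\Sigma$ and $\mathcal P=\frac1{64}\sum n_\Sigma w_\Sigma^2$,
$$\mathcal F(x,z)=\frac{16+4x^2+8z^2+2x^2z^2+5x^3+12z^3+5x^3z^2+6x^2z^3+6x^3z^3}{64},\qquad\mathcal P=\mathcal F(x^2,z^2).\tag{24}$$
Bell overlaps involve only the images of XI, IZ and XZ, and the input $|+\rangle|0\rangle$ maximizes all three terms. Hence
$$\mathcal Q=\tfrac14(1+x^3)(1+z^3).\tag{25}$$

The gate is the ideal one followed by a Pauli channel, so an ideal product output stays separable. The other ideal outputs are maximally entangled stabilizer states. For these, the smallest eigenvalue of the partial transpose is $(1-w_1-w_2-w_3)/4$, where the $w_i$ belong to the three stabilizers of the input. By the table, $|+\rangle|0\rangle$ has the largest sum among them. Thus
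$$\mathcal C=\tfrac12-\mathcal Q\qquad\text{for }\mathcal Q\ge\tfrac12,\tag{26}$$
and otherwise all 16 outputs are separable.

Frustration has two opposite effects here. By (20), the coherence $\langle\sigma^x\rangle$ of an idle qubit decays by the factor $e^{-s-\theta}$ in a phase bath alone. An equal bit-flip bath improves this to $(1+s)^{-1}e^{-\theta/(1+s)}$. On the other hand, with one type of bath $\mathcal C<0$ for every $s$. With two equal baths, all 16 outputs become separable at
$$s_*=(1+\sqrt2)^{2/3}-1\approx0.80.$$

#### 3. Dependence on the pulse sequence

For separate baths, arbitrary pulses and any $\theta$,
$$\mathcal F_{\rm pro}=\tfrac1{64}\sum_\Sigma w_\Sigma\operatorname{tr}[\Sigma'\mathcal E_{s,\theta}(\Sigma)].$$
Each trace is at most 4, because $\mathcal E_{s,\theta}$ is a channel. Summing the $w_\Sigma$ gives
$$\mathcal F_{\rm pro}\le\tfrac1{16}(1+x^2+2x^3)(1+z^2+2z^3).\tag{27}$$
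Calibrated pulses attain this value at $\theta=0$, so it is the optimum in the limit. At given $s$, neither cooling nor any pulse shaping with bounded $\kappa$ can exceed it.

## VI. Conclusions

We have determined the action of a driven gate in weak Ohmic baths with arbitrary Hermitian couplings, to all orders in $\alpha\ln(\omega_c\tau)$ and $\alpha T\tau$. No Born or Markov approximation is assumed. The trend found numerically in Ref. [1] becomes a proved law with a definite range in temperature. The law also covers simultaneous bit-flip and phase errors, establishes the one-loop frustration flow in real time, and gives the optimal XOR process fidelity for separate baths.

The result is asymptotic. We have not evaluated $C$ or $\alpha_0$, so it does not certify numbers for a particular device. For small $s$ and $T\tau\lesssim1$, the remainder in (19) relative to $s$ is $O(\sqrt\alpha+1/\ln\omega_c\tau)$. For common noncommuting baths, the counterterm is given only through the differential equation (10). The limit $s\to\infty$ at fixed friction, and pulses as fast as the cutoff, lie outside the theorem.

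## References

[1] M. Thorwart and P. Hänggi, Phys. Rev. A **65**, 012309; arXiv:cond-mat/0104513.

[2] J. F. Poyatos, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **78**, 390 (1997).

[3] M. J. Storcz and F. K. Wilhelm, arXiv:cond-mat/0212374; M. J. Storcz, F. Hellmann, C. Hrelescu, and F. K. Wilhelm, arXiv:cond-mat/0504787.

[4] J. Tuorila *et al.*, arXiv:1901.06209; K. Nakamura and J. Ankerhold, arXiv:2402.18518 and arXiv:2510.05872.

[5] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[6] A. H. Castro Neto, E. Novais, L. Borda, G. Zaránd, and I. Affleck, Phys. Rev. Lett. **91**, 096401 (2003); E. Novais *et al.*, arXiv:cond-mat/0502473.

[7] H. Kohler, A. Hackl, and S. Kehrein, arXiv:1304.1910; J. Garwoła and D. Segal, arXiv:2408.01865.

[8] J. Gu, S.-J. Lin, D. Y. Shao, L.-T. Wang, and S.-X. Yang, arXiv:2510.13951; Y. Ji and Y. Wang, arXiv:2610.19711.

[9] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

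[10] F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).

[11] B. Hinrichs, J. Lampart, and J. Valentín Martín, arXiv:2502.04876; B. Alvarez, S. Lill, D. Lonigro, and J. Valentín Martín, arXiv:2508.00803; M. Falconi, B. Hinrichs, and J. Valentín Martín, arXiv:2508.00805 and arXiv:2603.07045.

[12] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

[13] A. Pizzo, Ann. Henri Poincaré **4**, 439 (2003); V. Bach, J. Fröhlich, and A. Pizzo, Commun. Math. Phys. **264**, 145 (2006).

[14] F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **118**, 100401 (2017).
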